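# Learning Deep Invertible Generative Networks in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of recovering a neural network from samples of its output when its Gaussian input is hidden. We consider invertible generators, also called normalizing flows, with $L$ hidden layers of width $n$ and leaky ReLU activations. Networks of this kind were known to have polynomial sample complexity, but no efficient learning algorithm was known.

For every fixed depth, we give an algorithm running in time $\mathrm{poly}(n/\epsilon)$ when an arbitrary well-conditioned network is perturbed by a small constant amount of random noise. It outputs a network within total variation distance $\epsilon$ of the target, and it recovers every hidden layer up to permutation and scaling. With one hidden layer no perturbation is needed. The activation may then also be the ReLU, in which case we recover the output matrix exactly. The degree of the polynomial depends on the depth, the conditioning, the slope of the activation and the noise level.

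## 1 Introduction

Deep generative models represent a distribution as the image of Gaussian noise under a neural network. They are trained by non-convex optimization, and little is known about when any efficient algorithm can learn them. The learner never sees the input that produced a sample, so the cross-moments of inputs and outputs used in supervised learning are unavailable.

In this work we consider square, fully connected generators. Let $\sigma(t)=\max\{t,\alpha t\}$, applied entry-wise. This is the leaky ReLU for $0<\alpha<1$ and the ReLU for $\alpha=0$. Starting from $h_0=g\sim\mathcal N(0,I_n)$, put

$$
\xi_{j-1}=h_{j-1}-\mathbb E h_{j-1},\qquad z_j=W_j\xi_{j-1}+b_j,\qquad h_j=\sigma(z_j)\qquad (1\le j\le L).
$$

The learner receives independent copies of $x=Ah_L+\mu$. All matrices are $n\times n$, and $A$ is invertible. The centering only parametrizes the bias so that $b_j=\mathbb Ez_j$, as a normalization layer does.

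Bai, Ma and Risteski [BMR19] proved polynomial sample complexity for this architecture with well-conditioned weights and a twice differentiable version of the leaky ReLU. They left efficient training as an open question. Chen, Li and Li [CLL22] proved a superpolynomial statistical query lower bound for general ReLU generators, and asked whether smoothed analysis can circumvent it. We give positive answers for well-conditioned square networks, with the exact leaky ReLU at every constant depth and with the ReLU for one hidden layer.

### 1.1 Our Contributions

Call a network *$\kappa$-conditioned* if the singular values of every $W_j$ lie in $[1/\kappa,\kappa]$ and $\|b_j\|_\infty\le\kappa$. The second condition prevents a neuron from being almost always on or almost always off. No bound is placed on $A$ or $\mu$. A *scaled permutation* is a permutation matrix times a positive diagonal matrix. Such matrices commute with $\sigma$, so hidden layers are identifiable only up to them.

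**Deep Generators.** The *$\tau$-perturbation* of a base network $(\bar W_j,\bar b_j)$ is

$$
W_j=\bar W_j+\frac{\tau}{\sqrt n}\Gamma_j,\qquad b_j=\bar b_j+\beta_j .
$$

The entries of $\Gamma_j$ are standard Gaussian, those of $\beta_j$ are uniform on $[-\tau,\tau]$, and all are independent.

**Theorem 1.** *Fix $L\ge1$, $\alpha\in(0,1)$, $\kappa\ge1$ and $0<\tau\le1/(6\kappa)$. There are a constant $C$ and an algorithm with the following property for all sufficiently large $n$. For every $\kappa$-conditioned base network, with probability at least $1-1/n$ its $\tau$-perturbation is learned for all $A,\mu$ and $\epsilon\in(0,1)$.*

*That is, using $(n/\epsilon)^C$ samples and time, with probability at least $1-\epsilon$ the algorithm outputs a network of the same architecture whose distribution is within total variation distance $\epsilon$ of that of $x$. Moreover, there are scaled permutations $\Lambda_j$, with nonzero entries in $[1/C,C]$, such that*

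$$
\mathbb E|\hat z_j(x)-\Lambda_jz_j|^2\le\epsilon^2\quad(1\le j\le L),\qquad
\|\hat W_j-\Lambda_jW_j\Lambda_{j-1}^{-1}\|\le\epsilon\quad(2\le j\le L).
$$

*Here $\hat z_j(x)$ is obtained by inverting the output network at $x$.*

The matrix $W_1$ is omitted because it is identifiable only up to a rotation of $g$. To our knowledge, Theorem 1 is the first polynomial time guarantee for learning dense invertible generators with several hidden layers.

**Two Layer Generators.** With one hidden layer, our result holds in the worst case.

**Theorem 2.** *Fix $\kappa\ge1$ and $\alpha\in[0,1)$, let $L=1$, and let $n$ be sufficiently large. Every $\kappa$-conditioned network can be learned to total variation distance $\epsilon$, by a network of the same architecture, in time $\mathrm{poly}(n/\epsilon)$ with probability $1-\epsilon$. If $\alpha=0$, the algorithm recovers $\mu$ exactly, and recovers $A$ exactly up to a scaled permutation of its columns.*

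**Scope.** The exponents in both theorems depend on the fixed parameters, and we do not compute them. The perturbation in Theorem 1 has operator norm about $2\tau$, which may be an arbitrarily small constant. We do not handle inverse polynomial perturbations, growing depth or condition number, or hidden layers wider than the output.

### 1.2 Related Work

**Shallow generators.** Wu, Dimakis and Sanghavi [WDS19] learn the one layer model $\mathrm{ReLU}(Wg+b)$. For the two layer model they give an algorithm that waits for samples in which a single neuron is active, and they ask for sample-efficient algorithms for more general models. Already for orthogonal $W$ and $b=0$, such samples have probability $n2^{-n}$. In that special case the hidden units are independent and independent component analysis applies, as observed by Bakshi, Jayaram and Woodruff [BJW19]. Their algorithm for general $W$ must see the input $g$. Theorem 2 allows dependent hidden units and never sees $g$.

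**Other generators.** Chen, Li, Li and Zhang [CLLZ23] learn smoothed polynomial transformations of a Gaussian whose dimension is much smaller than that of the output. The multilayer results of Arora, Bhaskara, Ge and Ma [ABGM14] and of Allen-Zhu and Li [AL21] assume sparse hidden activations. Here a constant fraction of the neurons is active.

**Identifiability.** Kivva, Rajendran, Ravikumar and Aragam [KRRA22] prove identifiability theorems for piecewise affine generators without auxiliary variables. These results do not give efficient algorithms.

### 1.3 Our Techniques

Each neuron in the last hidden layer makes the density of $x$ jump by a factor $1/\alpha$ across a hyperplane. We find these $n$ hyperplanes, invert the layer, and repeat. The search proceeds by computing a coarse list, sharpening it, and pruning it. The same outline is used for supervised learning of positive ReLU networks in [DDWZ26], with different ingredients.

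**A Coarse List.** A jump gives a one-dimensional marginal infinite Fisher information. We show that its direction must then nearly lie in the span of a few contractions of cumulant tensors. These tensors need not have low rank, but all their flattenings have bounded norm. We prove this by iterating the Poincaré inequality, as in Kothari and Steinhardt [KS17], on the classical Appell polynomials (see also [BK26]). We then use a Gaussian contraction conditioned on a large correlation with the target, a device of Ma, Shi and Steurer [MSS16].

**Sharpening.** The earlier layers make the density rough in nearly every direction. We show that after the perturbation, conditional expectations given one neuron are nevertheless Hölder continuous in its value, uniformly over Lipschitz test functions. This yields an approximate linear system for the true hyperplane, and solving it repeatedly drives the error to zero.

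**False Candidates.** Earlier neurons also create jumps. The surfaces carrying them are bent by the last layer, and we show that no hyperplane can follow them. A test at scale $n^{-11}$ therefore accepts only true hyperplanes.

### 1.4 Roadmap

Section 2 constructs the coarse list. Section 3 establishes four regularity properties of perturbed networks. Section 4 learns every network with these properties and proves Theorem 1. Section 5 proves Theorem 2.

### 1.5 Preliminaries

The positive constants $c,C$ depend only on the fixed parameters and may change from line to line. We assume that $n$ is large and that $\epsilon\le1/n$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_q$ for the $L^q$ norm over $g$.

Let $\mathcal H$ be the Gaussian Sobolev space, with $\|G\|_{\mathcal H}^2=\mathbb EG^2+\mathbb E|\nabla G|^2$. We use Gaussian concentration and the Poincaré inequality $\operatorname{Var}G\le\mathbb E|\nabla G|^2$. The noise operator is $U_\rho G(g)=\mathbb E[G(g')\mid g]$, where $g,g'$ are $\rho$-correlated. It multiplies the degree $k$ Hermite component by $\rho^k$, and it satisfies

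$$
\|G-U_\rho G\|_2^2\le(1-\rho)\,\mathbb E|\nabla G|^2,\qquad \|U_\rho G\|_{1+\rho^{-2}}\le\|G\|_2. \tag{1}
$$

The second inequality is Nelson's hypercontractivity theorem.

A *neuron* is one of the $nL$ functions $\zeta=z_{j,i}$. Suppose $\alpha>0$ and the network is $2\kappa$-conditioned. Then the maps $g\mapsto z_j$ and $g\mapsto h_j$ are $C$-bi-Lipschitz. A *cell* is a set on which all neurons have prescribed nonzero signs. Cells are convex, they cover almost every point, and all of these maps are affine on each cell. On a cell, the density of $x$ is a constant multiple of $e^{-|g(x)|^2/2}$.

We work in the real RAM model with square roots. Singular vectors and smooth functions are only needed to inverse polynomial accuracy. Expectations are estimated from fresh samples. All the estimators have polynomially bounded variance, so inverse polynomial error and failure probability cost polynomially many samples.

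## 2 A Polynomial Time Algorithm for Finding Sharp Directions

In this section $X\in\mathbb R^d$ is a $K$-Lipschitz function of a standard Gaussian, and $T_r$ is its order $r$ cumulant tensor. For $\gamma\in\mathbb R^d$, we regard $T_r(\gamma)=T_r(\gamma,\cdot,\dots,\cdot)$ as a $d\times d^{r-2}$ matrix.

**Lemma 1.** *For $a,b\ge1$, the tensor $T_{a+b}$, viewed as a $d^a\times d^b$ matrix, has operator norm at most $C_{a+b}K^{a+b}$, where $C_r$ depends only on $r$.*

*Proof.* Let $k(t)=\log\mathbb Ee^{\langle t,X\rangle}$, and let $P_r(y)$ be the $r$-th derivative in $t$ of $e^{\langle t,y\rangle-k(t)}$ at $t=0$. Then $P_0=1$ and $\mathbb EP_r(X)=0$ for $r\ge1$. For a symmetric tensor $S$,

$$\partial_i\langle S,P_r\rangle=r\langle S(e_i,\cdot),P_{r-1}\rangle .$$

Applying the Poincaré inequality $r$ times gives $\|\langle S,P_r(X)\rangle\|_2\le r!K^r\|S\|_F$. Since $P_r$ is symmetric, this holds for all $S$. Hence the matrix $\mathbb E[P_a(X)\otimes P_b(X)]$ has norm at most $a!\,b!\,K^{a+b}$.

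The generating function of these matrices is $\exp(k(s+t)-k(s)-k(t))$. So the matrix is a sum of tensor products of cumulants, over the partitions of the $a+b$ indices in which every block meets both groups. The partition with one block contributes $T_{a+b}$. Every other term is, up to permuting rows and columns, a Kronecker product of flattenings of lower order cumulants. The lemma follows by induction on $a+b$. ∎

**Lemma 2.** *Let $r\ge3$, and let $\gamma$ be a centered Gaussian vector with covariance at most $I$. With probability at least $1-e^{-t^2}$, we have $\|T_r(\gamma)\|\le C_r'K^r(\sqrt{\log 2d}+t)$.*

*Proof.* Write $T_r(\gamma)=\sum_i\gamma_i'M_i$ with $\gamma'$ standard Gaussian. The norms of $\sum M_iM_i^T$ and $\sum M_i^TM_i$ are bounded by squared norms of flattenings of $T_r$. If both are at most $v$ and the matrices are $d_1\times d_2$, then $\Pr[\|\sum\gamma_i'M_i\|\ge u]\le(d_1+d_2)e^{-u^2/2v}$ [Tro12]. Now apply Lemma 1. ∎

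For the rest of the section, let $d=n$, let $K$ be constant, and assume

$$|\mathbb EX|\le 1/n,\qquad\|\operatorname{Cov}X-I\|\le1/n. \tag{2}$$

Fix a constant $\eta\in(0,1/10)$ and a function $\varphi\in C_c^\infty(\mathbb R)$. Call a unit vector $u$ *sharp* if, for some $|t|\le K$,

$$\mathbb E\varphi'(\langle u,X\rangle-t)\ge1\qquad\text{and}\qquad\|\varphi(\langle u,X\rangle-t)\|_2\le\eta .$$

The constants $m$ and $k_0$ below depend only on $K,\eta,\varphi$.

> **Algorithm 1: CoarseList**
>
> 1. Estimate $T_3,\dots,T_m$ entry-wise to within $n^{-m}$.
> 2. Repeat the following $n^{C}\log(2/\epsilon)$ times. Draw $\gamma\sim\mathcal N(0,I_n)$. Let $V_r$ be the span of the top $k_0$ left singular vectors of $\hat T_r(\gamma)$. Add an $\eta$-net of the unit sphere of $V_3+\dots+V_m$ to the list.

**Lemma 3.** *Algorithm 1 runs in time $\mathrm{poly}(n/\epsilon)$. Each fixed sharp vector is within $10\eta$ of the list with probability at least $1-\epsilon$.*

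*Proof.* Let $u$ be sharp and $Y=\langle u,X\rangle$. We first replace $\varphi$ by a polynomial. Truncating its Fourier integral to $|\omega|\le\Omega$ changes $\varphi$ and $\varphi'$ uniformly by $o(1)$ as $\Omega\to\infty$. Replacing each $e^{i\omega y}$ by its Taylor polynomial of degree $m-1$ changes them by at most $C_\Omega(1+|y|)(\Omega|y|)^{m-1}/(m-1)!$. At $y=Y-t$ this tends to zero in $L^2$ as $m\to\infty$, since $\|Y-t\|_q\le C\sqrt q$.

So, for a constant $m$, there is a polynomial $f$ of degree less than $m$ with bounded coefficients such that $\mathbb Ef'(Y)=1$ and $\|f(Y)\|_2\le2\eta$. Put $a_r=T_r(\cdot,u,\dots,u)$. Then

$$
\operatorname{Cov}(X,f(Y))=\sum_{r\ge2}\frac{\mathbb Ef^{(r-1)}(Y)}{(r-1)!}\,a_r .
$$

Indeed, this holds for $f(y)=e^{sy}$ with $s$ small, by differentiating $k(\cdot)$ at $su$. It follows for polynomials by comparing powers of $s$. By (2), the left side has norm at most $2\eta\sqrt{1+1/n}$, and $|a_2-u|\le1/n$. Therefore

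$$\Big|u+\sum_{r=3}^mc_ra_r\Big|\le3\eta\qquad\text{with }|c_r|\le C. \tag{3}$$

Let $M_r=T_r(u)$. Then $a_r=M_ru^{\otimes(r-2)}$, and $\|M_r\|_F\le C$ by Lemma 1. Fix a small constant $\eta'$, and choose $k_0$ so that the $(k_0+1)$-st singular value of every $M_r$ is at most $\eta'$.

Write $\gamma=\langle\gamma,u\rangle u+\gamma_\perp$. By Lemma 2, with probability at least $1/2$ we have $|\gamma_\perp|\le2\sqrt n$ and $\|T_r(\gamma_\perp)\|\le C\sqrt{\log n}$ for all $r\le m$. Put $R=C\sqrt{\log n}/\eta'$. Independently, $\langle\gamma,u\rangle\in[R,R+1]$ with inverse polynomial probability. So both events occur in some repetition, except with probability $\epsilon/2$.

In that repetition, $\|\hat T_r(\gamma)/R-M_r\|\le3\eta'$. If $\Pi$ is the projection onto $V_r^\perp$, Weyl's inequality gives $\|\Pi\hat T_r(\gamma)/R\|\le4\eta'$. Hence $|\Pi a_r|\le\|\Pi M_r\|\le7\eta'$. For small $\eta'$, (3) now shows that $u$ is within $4\eta$ of $V_3+\dots+V_m$. This space has constant dimension, so its net has constant size. ∎

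## 3 Regularity of Perturbed Networks

In this section and the next, $\alpha>0$. For a neuron $\zeta$ and a function $G$, let $\langle G\rangle_t$ denote the density at $t$ of the signed measure $S\mapsto\mathbb E[G\,\mathbf 1_{\zeta\in S}]$. Thus $\langle 1\rangle_t$ is the density of $\zeta$.

**Definition 1.** A $2\kappa$-conditioned network is *regular* if the following hold.

- **(R1)** For every neuron and every $G\in\mathcal H$, the density $\langle G\rangle_t$ exists and satisfies
$$|\langle G\rangle_t|\le C\|G\|_{\mathcal H},\qquad|\langle G\rangle_t-\langle G\rangle_{t'}|\le C\|G\|_{\mathcal H}|t-t'|^{1/4}.$$
- **(R2)** For every neuron $z_{j,i}$ and every $Y=v_0+\sum_{k\ne i}v_k\xi_{j,k}$, we have $\langle Y^2\rangle_0\ge c(v_0^2+|v|^2)$.
- **(R3)** Summing over pairs of distinct neurons, $\sum_{\zeta\ne\zeta'}\Pr[|\zeta|\le n^{-10},\ |\zeta'|\le n^{-6}]\le n^{-12}$.
- **(R4)** Let $\zeta$ lie in a layer before layer $j$, and regard it as a function of $h_j$. For every unit vector $w$, we have $\Pr[\sin\angle(\nabla_{h_j}\zeta,w)\le n^{-3/4}]\le n^{-20}$.

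The first $j$ layers of a regular network again form a regular network.

With probability $1-e^{-cn}$, every $\|\Gamma_j\|$ is at most $3\sqrt n$, and then the perturbed network is $2\kappa$-conditioned. When we analyze layer $j$, we condition on the earlier layers and assume that they satisfy this bound. We then write $\xi=\xi_{j-1}$, and write a neuron of layer $j$ as

$$\zeta=\langle\bar w+\tau\gamma/\sqrt n,\ \xi\rangle+b,\qquad\gamma\sim\mathcal N(0,I_n).$$

### 3.1 Continuity of Slices

**Lemma 4.** *Each neuron satisfies (R1) with probability at least $1-Cn^{-5}$.*

*Proof.* For $S=1,2,4,\dots$, let $I_S=\{s:S\le1+|s|<2S\}$ and $\rho_S=1-S^{-7/4}$. Define

$$\mathsf N(s)=\|U_{\rho_S}e^{is\zeta}\|_2\quad(s\in I_S),\qquad Q=\int(1+|s|)^2\,\mathsf N(s)^2\,ds .$$

We first show that $Q\le C$. We have $\mathsf N(s)^2=\mathbb Ee^{is(\zeta(g)-\zeta(g'))}$, where $g,g'$ are $\rho_S^2$-correlated. Average over $\gamma$ and use $|\xi(g)-\xi(g')|\ge c|g-g'|$. This gives

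$$
\mathbb E_\gamma\mathsf N(s)^2\le\mathbb Ee^{-cs^2|g-g'|^2/n}\le\big(1+cs^2S^{-7/4}/n\big)^{-n/2}\le C(1+|s|)^{-60}.
$$

By Markov's inequality, the range $|s|>n^{1/10}$ contributes at most $1$ to $Q$, except with probability $Cn^{-5}$.

Let $Q_0$ be the contribution of $|s|\le n^{1/10}$. The Poincaré inequality gives $\operatorname{Cov}\xi\preceq CI$, so $\mathsf N(s)$ is a $C|s|/\sqrt n$-Lipschitz function of $\gamma$. Hence $\sqrt{Q_0}$ is $Cn^{-1/4}$-Lipschitz. Its mean is at most $C$, so $Q_0\le C$ with probability $1-e^{-c\sqrt n}$.

Now assume $Q\le C$. Since $|\mathbb Ee^{is\zeta}|\le\mathsf N(s)$ is integrable, $\zeta$ has density at most $C$. For $R\in L^2$ we have $\langle R\rangle_t=\langle1\rangle_t\,\mathbb E[R\mid\zeta=t]$. Plancherel's theorem therefore gives

$$\int|\mathbb E[Re^{is\zeta}]|^2ds\le C\|R\|_2^2 .$$

Let $\hat G(s)=\mathbb E[Ge^{is\zeta}]$. On $I_S$, split $G=U_{\rho_S}G+R$. Using the self-adjointness of $U_{\rho_S}$ and (1),

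$$
\int_{I_S}|\hat G|^2\le2\|G\|_2^2\int_{I_S}\mathsf N^2+CS^{-7/4}\,\mathbb E|\nabla G|^2 .
$$

Multiplying by $S^{3/2}$ and summing yields $\int(1+|s|)^{3/2}|\hat G(s)|^2ds\le C\|G\|_{\mathcal H}^2$. Both bounds in (R1) follow from Fourier inversion and Cauchy–Schwarz, because

$$\int\min\{1,s^2\delta^2\}(1+|s|)^{-3/2}ds\le C\sqrt\delta .\qquad∎$$

### 3.2 Non-Degeneracy of Slices

**Lemma 5.** *Suppose the network is $2\kappa$-conditioned and every neuron has density at most $C$. Let $F=\sum_kv_k\sigma_k(z_{j,k})$, where each $\sigma_k$ is either $\sigma$ or the identity. Then $\operatorname{Var}F\ge c|v|^2$. In particular, $cI\preceq\operatorname{Cov}h_j\preceq CI$.*

*Proof.* Let $|v|=1$. We have $\nabla F=W_1^TD_1\cdots W_j^TD_jv$, where the $D_m$ are diagonal matrices of slopes in $[\alpha,1]$. So $|\nabla F|\ge c$ almost everywhere.

For a vector field $y$, put $\omega_y(\rho)=\|y(g)-y(g')\|_2$, where $g,g'$ are $\rho$-correlated. We claim that $\omega_{\nabla F}(\rho)\to0$ as $\rho\to1$, at a rate depending only on our constants. This property holds for the constant field $v$, and it is preserved by multiplication by $W_m^T$. It remains to pass from a field $y$ with $|y|\le C$ to $D_my$.

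Each neuron changes sign between $g$ and $g'$ with probability at most

$$\pi(\rho)=\inf_{t>0}\big(Ct+C(1-\rho)/t^2\big)\le C(1-\rho)^{1/3}.$$

Fix $\rho_0\in(0,1)$ and let $q=1+\rho_0^{-2}>2$. Jensen's inequality gives $\|y-U_{\rho_0}y\|_2\le\omega_y(\rho_0)$. By Hölder's inequality and (1), applied to each coordinate,

$$
\mathbb E\big|(D_m(g)-D_m(g'))\,U_{\rho_0}y(g)\big|^2\le\pi(\rho)^{1-2/q}\sum_k\|y_k\|_2^2 .
$$

Thus $\omega_{D_my}(\rho)\le\omega_y(\rho)+\omega_y(\rho_0)+C\pi(\rho)^{1/2-1/q}$. Choosing first $\rho_0$ and then $\rho$ close to $1$ proves the claim.

So there is a constant $\rho<1$ with $\mathbb E\langle\nabla F(g),\nabla F(g')\rangle\ge c$. In terms of the Hermite components $F_k$, the left side equals $\sum_{k\ge1}k\rho^{k-1}\|F_k\|_2^2$. This is at most $\operatorname{Var}F/(1-\rho)$. ∎

**Lemma 6.** *The perturbed network satisfies (R2) with probability at least $1-Cn^{-3}$.*

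*Proof.* Fix $\zeta=z_{j,i}$. Condition also on the other rows of $\Gamma_j$, assuming they form a matrix of norm at most $3\sqrt n$, and on $b_j$. The vector $X=(\xi,(\xi_{j,k})_{k\ne i})$ is a $C$-Lipschitz function of $g$ that does not depend on $\gamma$.

Let $Z=\tau\langle\gamma,\xi\rangle/\sqrt n$. Apply Lemma 2 to $X$, padding $\gamma$ with zeros and taking $t^2=5\log n+r$. With probability at least $1-n^{-4}$,

$$
\|T_r(\gamma)\|\le C_r''\sqrt{\log n}\ \text{ for all }r\ge3,\qquad \tfrac n2\le|\gamma|^2\le2n,\qquad|\operatorname{Cov}(Z,\langle\bar w,\xi\rangle)|\le n^{-1/4}. \tag{4}
$$

We show that (4) for all neurons, together with (R1) and $2\kappa$-conditioning, implies (R2) with a uniform constant for large $n$.

Suppose not. Then there is a sequence of such networks with $n\to\infty$, with neurons $\zeta$ and functions $Y$ satisfying $v_0^2+|v|^2=1$ and $\langle Y^2\rangle_0\to0$. The triples $(Z,\zeta,Y)$ are uniformly subgaussian. Along a subsequence they converge, in law and in all moments, to a triple $(Z_*,\zeta_*,Y_*)$.

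Each of $Z,\zeta,Y$ is an affine function of $X$ with bounded coefficient vector. By (4), every joint cumulant of order at least three that involves $Z_*$ vanishes. By (4) and Lemma 5,

$$\nu:=\operatorname{Var}Z_*=\operatorname{Cov}(Z_*,\zeta_*)>0 .$$

Put $\lambda=\operatorname{Cov}(Z_*,Y_*)/\nu$, $U=\zeta_*-Z_*$ and $V=Y_*-\lambda Z_*$. All mixed cumulants of $Z_*$ and $(U,V)$ vanish. The moment generating function is finite, so $Z_*\sim\mathcal N(0,\nu)$ is independent of $(U,V)$.

Let $\phi_\nu$ be the density of $Z_*$. The measure $\mathbb E[Y_*^2\mathbf 1_{\zeta_*\in\cdot}]$ has the continuous density

$$t\mapsto\mathbb E\big[\phi_\nu(t-U)\,(V+\lambda(t-U))^2\big].$$

The measures $\mathbb E[Y^2\mathbf 1_{\zeta\in\cdot}]$ converge weakly to it, and their densities are equicontinuous by (R1). So the densities converge at $t=0$, which gives $\mathbb E[\phi_\nu(U)(V-\lambda U)^2]=0$.

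Hence $Y_*-\lambda\zeta_*=V-\lambda U=0$ almost surely, and $\mathbb E(Y-\lambda\zeta)^2\to0$. Lemma 5 forces $|v|\to0$ and $\lambda=0$. Then $v_0=\mathbb EY\to0$ as well, a contradiction. ∎

### 3.3 Bending of Earlier Neurons

**Lemma 7.** *The perturbed network satisfies (R4) with probability at least $1-e^{-cn}$.*

*Proof.* Fix $j$ and a neuron $\zeta$ in an earlier layer, and write $W=W_j$. Let $y(g)=\nabla_{h_{j-1}}\zeta$. This depends only on the earlier layers, and $c\le|y|\le C$. Then

$$\nu(g):=\nabla_{h_j}\zeta=D(g)^{-1}W^{-T}y(g),$$

where $D(g)$ contains the slopes of layer $j$. Let $g,g'$ be independent. We will show that, over $g,g',W$ and $b_j$,

$$\Pr\big[\|\Gamma_j\|\le3\sqrt n,\ \ \sin\angle(\nu(g),\nu(g'))\le2n^{-3/4}\big]\le e^{-cn}. \tag{5}$$

This suffices. For a fixed network and any $w$, the square of the probability in (R4) is at most the probability over $g,g'$ that $\sin\angle(\nu(g),\nu(g'))\le2n^{-3/4}$. Markov's inequality and a union bound over $j$ and $\zeta$ then finish the proof.

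*A typical pair.* Write $\xi=\xi(g)$ and $\xi'=\xi(g')$. Since $\xi$ is bi-Lipschitz and centered, $cn\le\mathbb E|\xi|^2\le Cn$. Apply concentration to $|\xi|$, to $|\xi'|$, and to $\langle\xi',\xi/|\xi|\rangle$ given $\xi$. With probability $1-e^{-cn}$, the Gram matrix of $\xi/\sqrt n$ and $\xi'/\sqrt n$ has eigenvalues in $[c,C]$. Fix such a pair.

*Pivotal coordinates.* Let $w_k$ be the $k$-th row of $W$. Call $k$ *pivotal* if

$$|\langle w_k,\xi\rangle+\bar b_{j,k}|\le\tau/2\qquad\text{and}\qquad\langle w_k,\xi'\rangle+\bar b_{j,k}>\tau .$$

For at least $n/2$ indices, the Gaussian pair $(\langle w_k,\xi\rangle,\langle w_k,\xi'\rangle)$ has bounded mean. These indices are pivotal independently, each with probability at least $c$. So there are at least $2c_2n$ pivotal indices with probability $1-e^{-cn}$, for a constant $c_2>0$.

Given $W$, the ratios $r_k=D_{kk}(g')/D_{kk}(g)$ are independent over the choice of $b_j$. For pivotal $k$, the ratio takes each of the values $1$ and $1/\alpha$ with probability at least $1/4$.

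*Spread of the normal.* Let $o=W^{-T}y(g)$, so $c\le|o|\le C$ when $\|\Gamma_j\|\le3\sqrt n$. For a small constant $\theta$, we claim that at most $c_2n$ coordinates satisfy $|o_k|<\theta/\sqrt n$, except with probability $e^{-n}$. We use the net argument for compressible vectors from [RV08].

If the claim fails, $o$ is within $2\theta$ of a vector $\bar o$ in a fixed net of $(1-c_2)n$-sparse vectors of norm at least $c/2$. This net has size at most $2^n(C/\theta)^{(1-c_2)n}$, and $|W^T\bar o-y(g)|\le C\theta$. For fixed $\bar o$, the vector $W^T\bar o$ is Gaussian with covariance at least $(c/n)I$. So the last event has probability at most $(C\theta)^n$. The union bound gives $(C\theta^{c_2})^n\le e^{-n}$.

*Conclusion.* Fix $W$ with at least $c_2n$ pivotal indices satisfying $|o_k|\ge\theta/\sqrt n$, and let $o'=W^{-T}y(g')$. On the event in (5), we have $|\nu(g)-\lambda\nu(g')|\le Cn^{-3/4}$ for some multiple $\lambda$ of $1/n$ with $|\lambda|\le C$. Multiplying by $D(g')$ gives

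$$|r_ko_k-\lambda o_k'|\le Cn^{-3/4}\qquad\text{for all }k.$$

At each of our $c_2n$ indices, the two possible values of $r_ko_k$ differ by at least $c/\sqrt n$. So at most one of them satisfies this inequality. A union bound over $\lambda$ bounds the probability over $b_j$ by $Cn(3/4)^{c_2n}$, which proves (5). ∎

**Theorem 3.** *The $\tau$-perturbation of a $\kappa$-conditioned network is regular with probability at least $1-1/n$.*

*Proof.* By Lemmas 4, 6 and 7, only (R3) remains. Given two neurons, integrate first over the bias of the one in the later layer, or of either one if they share a layer. The other neuron does not depend on this bias. Then integrate over the other bias. Each term in (R3) thus has expectation at most $n^{-16}/\tau^2$. By Markov's inequality, (R3) fails with probability at most $Cn^{-2}$. ∎

## 4 A Polynomial Time Algorithm for Deep Generators

Fix a regular network, and write $h=h_L$ and $z=z_L$. We first whiten the data using its sample mean and covariance, and we continue to call the result $x$. Whitening is affinely equivariant, so polynomially many samples ensure (2) regardless of $A$ and $\mu$. By Lemma 5,

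$$x=M(h-\mathbb Eh)+\mathbb Ex,$$

where the singular values of $M$ lie in $[c,C]$.

A *candidate* is a vector $p=(u,-t)\in\mathbb R^{n+1}$ with $|u|=1$. Write $\tilde x=(x,1)$, and for any vector $p$ write $\ell_p=\langle p,\tilde x\rangle$. For each $i$ there is a *true candidate* $p_i=(u_i,-t_i)$ with

$$\ell_{p_i}=\lambda_i\sigma(z_i),\qquad c\le\lambda_i\le C .$$

Here $u_i$ is proportional to $M^{-T}e_i$. Hence $|u_i\pm u_k|\ge c$ for $i\ne k$. Also $|t_i|\le C$, since $\mathbb E|z_i|\le C$.

Fix a smooth even function $\Psi:\mathbb R\to[0,1]$, supported on $[-1,1]$, with $\Psi(0)=1$. For a candidate $p$ and a scale $s$, define

$$
J_s(p)=\frac1s\,\mathbb E\,\Psi'(\ell_p/s),\qquad H=\frac1s\,\mathbb E\big[\tilde x\tilde x^T\Psi'(\ell_p/s)\big],\qquad q=\mathbb E\big[\tilde x\,\Psi(\ell_p/s)\big].
$$

The statistic $J_s(p)$ measures the jump of the density of $\ell_p$ at zero. It satisfies $J_s(-p)=-J_s(p)$.

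### 4.1 Sharpening a Candidate

Let $\mathcal T=u^\perp\times\mathbb R$, let $\Pi$ be the projection onto $\mathcal T$, and let $H_{\mathcal T}$ be the restriction of $\Pi H$ to $\mathcal T$. The *update at scale $s$* replaces $p$ by

$$p-H_{\mathcal T}^{-1}\Pi(Hp+q),$$

rescaled by a positive factor to be a candidate.

**Lemma 8.** *There are constants $c_0,c_1,s_0>0$ such that, if $s\le s_0$ and $|p-p_i|\le c_0s$, then $J_s(p)\ge c_1$ and the update is within $c_0s/2$ of $p_i$. This remains true if $H$ and $q$ are computed with error at most $s^2$.*

*Proof.* Let $p^*=p_i/\langle u,u_i\rangle$ and $v=p-p^*$. Then $v\in\mathcal T$ and $|v|\le Cc_0s$. Put $\ell^*=\ell_{p^*}=\lambda\sigma(z_i)$, where $c\le\lambda\le C$, and put $Y=\ell_v/s$. Thus $\ell_p/s=\ell^*/s+Y$. The mean and Lipschitz constant of $Y$ are at most $Cc_0$ in absolute value. Brackets refer to the neuron $z_i$.

Let $G$ be a product of at most two forms $\ell_a$ with $|a|=1$. We use two families of functions of $g$, indexed by $y\in\mathbb R$:

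$$\Phi_1(y)=G\,\Psi'(y+Y),\qquad\Phi_2(y)=G\,\partial_y\big[y\Psi(y+Y)\big].$$

Both vanish unless $|Y|\ge|y|-1$, so $\|\Phi(y)\|_{\mathcal H}\le Ce^{-cy^2}$ for either family. Conditioning on $z_i$ gives

$$\mathbb E\Phi(\ell^*/s)=\int\big\langle\Phi(\lambda\sigma(t)/s)\big\rangle_t\,dt .$$

This is immediate for step functions of $y$, and it extends to our families by dominated convergence and (R1). Substitute $y=\lambda\sigma(t)/s$, and use (R1) to replace $\langle\cdot\rangle_t$ by $\langle\cdot\rangle_0$. Since $|t|\le Cs|y|$,

$$
\frac1s\mathbb E\Phi(\ell^*/s)=\frac1\lambda\Big\langle\int_0^\infty\Phi\Big\rangle_0+\frac1{\alpha\lambda}\Big\langle\int_{-\infty}^0\Phi\Big\rangle_0+O(s^{1/4}). \tag{6}
$$

For $\Phi_2$, both integrals vanish. Taking $G=\ell_a$ for every unit vector $a$, we obtain

$$|q+Hp^*|\le Cs^{5/4}. \tag{7}$$

For $\Phi_1$ with $G=\ell_a^2$, the two integrals are $-G\Psi(Y)$ and $G\Psi(Y)$. So

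$$a^THa=\frac{1/\alpha-1}{\lambda}\,\big\langle\ell_a^2\,\Psi(Y)\big\rangle_0+O(s^{1/4}). \tag{8}$$

Let $a\in\mathcal T$ be a unit vector. Write $a=\beta p_i+a'$, where $\ell_{a'}=v_0'+\sum_{k\ne i}v_k'\xi_{L,k}$. Taking the inner product with $(u,0)$ shows $|\beta|\le2|a'|$. Hence $|a'|\ge c$, and so $v_0'^2+|v'|^2\ge c$.

We have $\langle\sigma(z_i)F\rangle_t=\sigma(t)\langle F\rangle_t$, which vanishes at $t=0$. So (R2) gives $\langle\ell_a^2\rangle_0=\langle\ell_{a'}^2\rangle_0\ge c$. Also $\Psi(Y)\ge1-CY^2$, and $\langle\ell_a^2Y^2\rangle_0\le Cc_0^2$ by (R1). Choosing $c_0$ and then $s_0$ small, (8) gives $H_{\mathcal T}\succeq c_1I$. The case $a=(0,1)$ is the bound $J_s(p)\ge c_1$.

Finally, (7) says that $H_{\mathcal T}v=\Pi(Hp+q)+O(s^{5/4})$. So the update is within $Cs^{5/4}$ of $p^*$ before rescaling, and within $Cs^{5/4}$ of $p_i$ afterwards. Estimation errors add $O(s^2)$. For small $s_0$ the total is at most $c_0s/2$. ∎

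To *sharpen $p$ to scale $s'$*, we apply the update at the scales $s_0,s_0/2,s_0/4,\dots$ that exceed $s'$. If initially $|p-p_i|\le c_0s_0$, the result is within $c_0s'$ of $p_i$.

### 4.2 Rejecting False Candidates

**Lemma 9.** *Let $\delta=n^{-11}$. Every candidate $p$ with $|J_\delta(p)|\ge c_1/4$ is within $C/\sqrt n$ of some $\pm p_i$.*

*Proof.* Suppose $p=(u,-t)$ is farther than $C/\sqrt n$ from every $\pm p_i$, for a large constant $C$. We show that $|J_\delta(p)|=O(1/n)$. Write $\ell=\ell_p$, let $f$ be the density of $x$, and put $r=n^{-7}$ and $\Omega=\{|g|\le2\sqrt n\}$. Then $\Pr[\Omega^c]\le e^{-n/2}$.

If $x\in\Omega$, and $x'$ lies in the same cell with $|x-x'|\le r$, then

$$f(x')\ge\big(1-C\sqrt n\,|x-x'|\big)f(x)\ge f(x)/2. \tag{9}$$

Suppose $E\subseteq\Omega$, and $d$ is a unit vector with $\langle d,u\rangle\ge\eta>0$. Suppose also that $E+[0,r]d\subseteq E'$, where $E'$ lies in one cell. The translates of $E\cap\{|\ell|\le\delta\}$ by multiples of $(3\delta/\eta)d$ are disjoint. At least $\eta r/(3\delta)$ of them lie in $E'$. So (9) gives

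$$\Pr[E\cap\{|\ell|\le\delta\}]\le\frac{6\delta}{\eta r}\Pr[E']. \tag{10}$$

Apply (10) in each cell with $d=u$, taking $E$ to be the points of $\Omega$ at which every neuron exceeds $n^{-6}$ in absolute value. Neurons have bounded densities, so

$$\Pr[|\ell|\le\delta]\le e^{-n/2}+Cn^{-5}+6\delta/r\le Cn^{-4}.$$

Let $\bar x=x-2\ell(x)u$ be the reflection of $x$ in the hyperplane $\ell=0$. Since $\Psi'$ is odd,

$$|J_\delta(p)|\le\frac C\delta\int_{|\ell|\le\delta}\big(f(x)-f(\bar x)\big)_+dx .$$

If $|\ell(x)|\le\delta$ and every neuron exceeds $n^{-10}$ in absolute value at $x$, then $\bar x$ is in the same cell as $x$. Put $B_\zeta=\Omega\cap\{|\ell|\le\delta,\ |\zeta|\le n^{-10}\}$. By (9),

$$|J_\delta(p)|\le C\sqrt n\,\Pr[|\ell|\le\delta]+\frac C\delta\Big(e^{-n/2}+\sum_\zeta\Pr[B_\zeta]\Big). \tag{11}$$

We cover each $B_\zeta$ by three parts.

1. *Points at which another neuron is at most $n^{-6}$ in absolute value.* By (R3), these contribute at most $n^{-12}=\delta/n$ to the sum.

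2. *Points at which $\sin\angle(\nabla_x\zeta,u)\le1/n$.* If $\zeta$ is not in the last layer, then $\sin\angle(\nabla_h\zeta,M^Tu)\le C/n$. By (R4), this has probability at most $n^{-20}$. If $\zeta=z_i$ is in the last layer, this part is empty. Otherwise, for one choice of sign, $|u\mp u_i|\le2/n$, and there is a point with $|x|\le C\sqrt n$, $|\ell(x)|\le\delta$ and $|\ell_{p_i}(x)|\le Cn^{-10}$. This would give $|p\mp p_i|=O(1/\sqrt n)$.

3. *All remaining points.* In each cell, let $d$ be the normalized projection of $u$ onto $(\nabla_x\zeta)^\perp$. Then $\langle d,u\rangle>1/n$. Moving a distance at most $r$ along $d$ keeps $\zeta$ fixed and changes the sign of no other neuron. Apply (10), with $E'$ the part of the cell where $|\zeta|\le n^{-10}$, and sum over cells. This part has probability at most $(6\delta n/r)\cdot Cn^{-10}=C\delta/n^2$.

There are $nL$ neurons, so $\sum_\zeta\Pr[B_\zeta]\le C\delta/n$. Now (11) gives $|J_\delta(p)|\le C/n$. ∎

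### 4.3 Removing One Layer

> **Algorithm 2: RemoveLayer$(\epsilon)$**
>
> 1. Whiten the data.
> 2. Run Algorithm 1. Pair each resulting direction with every offset in a grid of $[-C,C]$ of spacing $c_0s_0/2$.
> 3. Sharpen each candidate to scale $\delta=n^{-11}$, discarding it if an update is undefined.
> 4. Estimate $J_\delta$ and $J_{s_0}$ to within $c_1/4$. Keep the candidates for which both estimates are at least $c_1/2$.
> 5. Choose a maximal subset with pairwise distances greater than $n^{-1/4}$, and sharpen its members to scale $\epsilon/n^2$.
>
> **Output:** the affine map $P$ that whitens its input and applies the resulting forms $\ell_p$.

**Theorem 4.** *Given samples of any invertible affine image $x^\circ$ of the last hidden layer $h$ of a regular network, Algorithm 2 runs in time $(n/\epsilon)^C$. With probability at least $1-\epsilon$,*

$$P(x^\circ)=\Lambda\big((I+E)h+e\big),\qquad\|E\|\le\epsilon,\quad|e|\le\epsilon,$$

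*where $\Lambda$ is a scaled permutation with nonzero entries in $[c,C]$.*

*Proof.* For a constant $s\le s_0$, take $\varphi(y)=\Psi(y/s)/c_1$. Lemma 8 gives $\mathbb E\varphi'(\ell_{p_i})\ge1$. Since $\ell_{p_i}$ has bounded density, $\|\varphi(\ell_{p_i})\|_2\le C\sqrt s$. So every $u_i$ is sharp with $\eta=C\sqrt s$.

Choose $s$ so that $10\eta\le c_0s_0/2$, and run Algorithm 1 with failure probability $\epsilon/n^2$. By Lemma 3, Step 2 produces a candidate within $c_0s_0$ of each $p_i$. By Lemma 8, Step 3 brings it within $c_0\delta$, and it survives Step 4.

By Lemma 9, every survivor is within $C/\sqrt n$ of some $\pm p_i$. A candidate this close to $-p_i$ has $J_{s_0}\le-c_1$ and is rejected. The $p_i$ are separated by a constant, so Step 5 keeps exactly one candidate for each $i$ and brings it within $\epsilon/n^2$ of $p_i$.

Finally, substitute $x=M(h-\mathbb Eh)+\mathbb Ex$ and use $|\mathbb Eh|\le C\sqrt n$. This gives $\|E\|,|e|\le C\epsilon/n\le\epsilon$. ∎

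### 4.4 Completing the Analysis

The next lemma lets us treat the output of one round as exact input for the next.

**Lemma 10.** *For a regular network, if $\|E\|,|e|\le\epsilon\le n^{-4}$, then $d_{TV}\big(h,(I+E)h+e\big)\le n^2\sqrt\epsilon$.*

*Proof.* Let $f$ be the density of $h$, and write $y'=(I+E)y+e$. The distance equals

$$\int\big(f(y)-f(y')\det(I+E)\big)_+dy .$$

Put $R=\sqrt n\,\epsilon^{-1/4}$, so that $\Pr[|g|>R]\le\sqrt\epsilon$. If $|g(y)|\le R$, then $|y'-y|\le C\epsilon R$. So $y'$ is in the cell of $y$ unless some neuron is at most $C\epsilon R$ in absolute value at $y$. This has probability at most $Cn\epsilon R$. Within the cell, $f(y')\ge(1-C\epsilon R^2)f(y)$. Also $\det(I+E)\ge1-n\epsilon$. The errors sum to at most $Cn^{3/2}\sqrt\epsilon$. ∎

**Proof of Theorem 1.** By Theorem 3, we may assume that the network is regular. Let $x_L$ be the observed vector. For $j=L,\dots,1$, run Algorithm 2 on fresh samples of $x_j$ with accuracy $\epsilon_j$. Call its output $P_j$, and define

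$$x_{j-1}=\sigma^{-1}(P_j(x_j)).$$

Finally, fit a Gaussian to $x_0$ by its sample mean and covariance. Output the network that applies the inverses of these maps to the fitted Gaussian. It has the required architecture.

Let $N_0=\mathrm{poly}(n/\epsilon)$ samples suffice to learn a Gaussian to total variation distance $\epsilon/2$ with probability $1-\epsilon/4$. Let $N_j$ bound the number of samples used in round $j$. Choose $\epsilon_1,\dots,\epsilon_L$, in this order, so that

$$n^2\sqrt{\epsilon_j}=\frac{\epsilon}{8L^2\max_{m<j}N_m}.$$

Since $L$ is constant, all the $N_j$ and $1/\epsilon_j$ are polynomial in $n/\epsilon$.

We compare $x_j$ with an ideal input $x_j^*$. Put $x_L^*=x_L$. If $P_j$ satisfies the conclusion of Theorem 4 for $x_j^*$, with scaled permutation $\Lambda_j$, put

$$x_{j-1}^*=\sigma^{-1}(\Lambda_jh_j)=\Lambda_jz_j .$$

This is an invertible affine image of $h_{j-1}$, so it is a valid input for the next round. Lemma 10 gives

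$$d_{TV}(x_{j-1},x_{j-1}^*)\le d_{TV}(x_j,x_j^*)+n^2\sqrt{\epsilon_j}.$$

Thus, if the previous rounds succeeded, $d_{TV}(x_j,x_j^*)\le\epsilon/(8LN_j)$. The $N_j$ samples of $x_j$ can then be coupled to equal samples of $x_j^*$, except with probability $\epsilon/(8L)$.

Summing all failure probabilities gives at most $\epsilon$. On success, $x_0^*$ is Gaussian and the fitted Gaussian is within distance $\epsilon$ of $x_0$. Total variation distance is invariant under bijections, which proves the first claim.

For $j<L$, the linear part of $P_j$ is $\Lambda_j(I+E)(\Lambda_{j+1}W_{j+1})^{-1}$. Its inverse is $\hat W_{j+1}$, which is therefore within $C\epsilon_j$ of $\Lambda_{j+1}W_{j+1}\Lambda_j^{-1}$. This linear part has bounded norm, and $x_L=x_L^*$. So for every $j$,

$$\|x_{j-1}-x_{j-1}^*\|_2\le C\|x_j-x_j^*\|_2+C\sqrt n\,\epsilon_j .$$

Since $\hat z_j(x)=x_{j-1}$, the remaining claims follow. ∎

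## 5 An Exact Algorithm for Two Layer ReLU Generators

Now let $L=1$ and $\alpha\in[0,1)$, and let the network be $\kappa$-conditioned and unperturbed. The vector $z=z_1$ is Gaussian.

**Lemma 11.** *We have $cI\preceq\operatorname{Cov}h\preceq CI$. For $Y=v_0+\sum_{k\ne i}v_k\xi_{1,k}$ and $|t|\le1$,*

$$\mathbb E[Y^2\mid z_i=t]\ge c(v_0^2+|v|^2).$$

*Proof.* Let $z'$ be Gaussian, with coordinate-wise bounded mean and covariance $cI\preceq\Sigma\preceq CI$. Integration by parts gives $\operatorname{Cov}(\sigma(z'),z')=D\Sigma$, where $D=\operatorname{diag}(\mathbb E\sigma'(z_k'))\succeq cI$. Hence $\operatorname{Cov}\sigma(z')\succeq D\Sigma D\succeq cI$. Taking $z'=z$ proves the lower bound on $\operatorname{Cov}h$, and the upper bound is the Poincaré inequality.

Given $z_i=t$, the vector $z_{-i}$ of other coordinates has the unconditional law of $z_{-i}+(t-z_i)w$, for a fixed vector $w$ with $|w|\le C$. Its covariance has eigenvalues in $[c,C]$. So $Y$ has conditional variance at least $c|v|^2$, and its conditional mean is within $C|v|$ of $v_0$. These two facts give the second claim. ∎

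**Proof of Theorem 2.** First let $\alpha>0$. In the proof of Lemma 4 we now have $\mathsf N(s)^2=\exp(-s^2(1-\rho_S^2)\operatorname{Var}\zeta)$. So $Q\le C$, and (R1) holds. Lemma 11 gives (R2). Pairs of neurons have bounded joint densities, which gives (R3), and (R4) is vacuous. The network is thus regular, and Section 4 applies.

Now let $\alpha=0$. Whiten the data, and define $p_i$ and $\ell_p$ as in Section 4. The event $F_i=\{\ell_{p_i}=0\}=\{z_i\le0\}$ has probability at least $c$.

*Coarse recovery.* Take $\varphi(y)=C_1y\Psi(y/s)$ for a large constant $C_1$. For small constant $s$,

$$\mathbb E\varphi'(\ell_{p_i})\ge C_1(\Pr[F_i]-Cs)\ge1,\qquad|\varphi|\le C_1s .$$

So for any constant $\eta>0$, Lemma 3 and a grid of offsets give a list containing a candidate within $\eta$ of each $p_i$.

*Approximate recovery.* Let $p$ be such a candidate for $p_i$, and define $\mathcal T$ and $p^*$ as in Section 4.1. Let $S=\{\ell_p\le\sqrt\eta\}$. On $S\triangle F_i$, either $0<\ell_{p_i}\le2\sqrt\eta$ or $|\ell_p-\ell_{p_i}|>\sqrt\eta$. Hence $\Pr[S\triangle F_i]\le C\sqrt\eta$.

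For $v\in\mathcal T$, decompose $v$ as in the proof of Lemma 8 and integrate Lemma 11 over $t\in[-1,0]$. This gives

$$\mathbb E[\mathbf 1_{F_i}\ell_v^2]\ge c|v|^2. \tag{12}$$

Since $\|\ell_v\|_4\le C|v|$, Hölder's inequality yields $\mathbb E[\mathbf 1_{F_i}|\ell_v|]\ge c|v|$. The convex function $\mathcal R(p')=\mathbb E[\mathbf 1_S|\ell_{p'}|]$ therefore satisfies

$$
\mathcal R(p^*+v)-\mathcal R(p^*)\ge\mathbb E[\mathbf 1_{F_i}|\ell_v|]-\mathbb E[\mathbf 1_{S\triangle F_i}|\ell_v|]\ge(c-C\eta^{1/4})|v| .
$$

Fix $\eta$ small, and let $N=(n/\epsilon)^C$ with $C$ large. Run projected stochastic subgradient descent on $\mathcal R$ over the unit ball around $p$ in $p+\mathcal T$. After $k$ steps its expected excess value is $O(\sqrt{n/k})$. So in polynomial time, and with probability $1-1/N$, we find $p'$ with $|p'-p^*|\le N^{-4}$.

*Exact recovery.* We use the rounding technique of [BJW19], which thresholds an approximate solution to obtain its exact zero pattern and then solves a linear system.

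Draw $N$ fresh samples, and keep those with $|\ell_{p'}|\le N^{-2}$. With probability $1-C/N$, all the samples have $|\tilde x|\le N^2$, and none has $0<\ell_{p^*}\le2N^{-2}$. In that case we have kept exactly the samples in $F_i$.

By (12) and Chebyshev's inequality, the empirical form $v\mapsto\sum\mathbf 1_{F_i}\ell_v^2$ is positive definite on $\mathcal T$, except with probability $\mathrm{poly}(n)/N$. The kept vectors $\tilde x$ then span $p_i^\perp$. Gaussian elimination recovers the hyperplane $\ell_{p_i}=0$ exactly.

*Pruning.* Run these steps for every candidate in the list. Draw $N$ more samples, and retain a resulting hyperplane only if it is affinely spanned by the new samples lying on it. The true hyperplanes pass, by the preceding paragraph.

For the converse, work in the coordinates $h$. Given that $h$ has support $I$, it has a density on $\mathbb R^I$. So a fixed hyperplane either contains $\mathbb R^I$ or has conditional probability zero. Almost surely, a retained hyperplane is therefore spanned by coordinate subspaces, and hence is some $\{h_i=0\}$.

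Remove duplicates, and orient each hyperplane towards the samples. We now know every $p_i$ exactly. This determines $\mu$, determines $A$ up to a scaled permutation, and gives exact samples of $\Lambda h=\sigma(\Lambda z)$, where $\Lambda$ has nonzero entries in $[c,C]$.

*The first layer.* As in [WDS19], we finish by estimation from truncated samples. Daskalakis, Gouleakis, Tzamos and Zampetakis [DGTZ18] consider a $d$-dimensional Gaussian truncated to a known set of at least constant mass. With probability $0.99$ and in time $\mathrm{poly}(d/\epsilon')$, they find estimates of its mean $m$ and covariance $\Sigma$ with

$$|\Sigma^{-1/2}(\hat m-m)|\le\epsilon',\qquad\|I-\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}\|_F\le\epsilon' .$$

Apply this to every pair of coordinates of $\Lambda z$, truncated to the positive quadrant, which has mass at least $c$. Take $\epsilon'=\epsilon/n^2$ and amplify the success probability by medians. The resulting Gaussian is within total variation distance $C\epsilon/n\le\epsilon$ of $\Lambda z$. Applying $\sigma$ and the recovered output map does not increase this distance. ∎
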